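\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\HOM}{\mathbf{Hom}}
\newcommand{\cone}{\mathrm{cone}}
\newcommand{\eps}{\varepsilon}

\title{The Projective Model Structure via Two-Term Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of J.~Kelly's theorem that unbounded complexes in an exact category with kernels and enough projectives carry the projective model structure, provided that the projectives satisfy $AB4$-$k$ for some $k$. Up to homotopy, every complex is the cone of a map between two direct sums of complexes with at most two terms. Resolving these summands one by one resolves the complex. No towers, telescopes or spectral sequences are needed. We also recover compatibility, functoriality and cofibrant generation.
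\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and Motivation}

In \cite{Kelly}, J.~Kelly develops homotopical algebra in exact categories, with a view to derived analytic geometry. The theory rests on the projective model structure on unbounded complexes. The main difficulty in constructing it is to find a $DG$-projective resolution of an arbitrary complex $X$. Coproducts need not be exact. One assumes only that their failure to be exact is bounded, which is the axiom $AB4$-$k$, dual to an axiom of Roos \cite{Roos}.

The proofs we know recover $X$ from an infinite filtration, and then show that this process converges. Kelly uses Spaltenstein's systems of resolutions of the truncations of $X$ \cite{Spal}, and obtains convergence from the argument of Chach\'olski, Neeman, Pitsch and Scherer \cite[Theorem 6.4]{CNPS}. In the dual abelian setting, Herbera, Pitsch, Saor\'in and Virili give a direct version of this argument, and another based on totalising a Cartan--Eilenberg resolution \cite[Sections 2 and 4]{HPSV}. Hogadi and Xu \cite[Theorem 1.3]{HX} use the telescopes of B\"okstedt and Neeman \cite{BN}. They control these by cofinality, a spectral sequence, and comparison with an eventually constant system.

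\subsection{Goals and Layout}

Our goal is to prove the main existence theorem of \cite{Kelly} with no limiting process of this kind.

\begin{thm}[Theorem \ref{main}]\label{intro}
Suppose that the exact category $\E$ has kernels and enough projectives, and that countable coproducts of projectives exist and satisfy $AB4$-$k$ for some $k$. Then $Ch(\E)$ has a model structure whose weak equivalences are the quasi-isomorphisms and whose fibrations are the degree-wise admissible epimorphisms. It is the one associated by Gillespie's construction to the projective cotorsion pair on $\E$.
\end{thm}

\subsubsection*{Resolutions}
Section \ref{gen} collects elementary facts, and Section \ref{res} constructs resolutions. The key is a degree-wise split exact sequence of Mayer--Vietoris type,
\[
0\longrightarrow\bigoplus_{n\in\Z}\,[Z_nX]\longrightarrow\bigoplus_{n\in\Z}\,[X_{n+1}\to Z_nX]\longrightarrow X\longrightarrow0 ,
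\]
where $Z_nX$ is placed in degree $n$. Both sums are finite in each degree. The axiom $AB4$-$k$ shows directly that such sums can be resolved summand by summand, so a single mapping cone resolves $X$. This argument, Lemma \ref{sums} and Theorem \ref{unbounded}, is the contribution of this paper.

Building a complex from its cycles and boundaries is an old idea. It underlies Cartan--Eilenberg resolutions \cite{CE} and the study of ghost maps by G.~M.~Kelly \cite{GMK} and Christensen \cite{Chr}. We have not seen it used to replace the convergence argument under $AB4$-$k$.

\subsubsection*{Model Structures}
In Section \ref{model} we check the model axioms directly, in the manner of Christensen and Hovey \cite[Section 2]{CH}. We therefore do not need Hovey's correspondence \cite{Hovey2}, the lifting of cotorsion pairs to complexes \cite{Gil}, or an abelian embedding, all of which enter the proof in \cite{Kelly}. We also prove the further assertions in the full form of the theorem \cite[Section 4.3]{Kelly}. No result of \cite{Kelly} is used.

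\subsection{Notation and Conventions}

Throughout, $\E$ is a weakly idempotent complete exact category with enough projectives, in the sense of \cite{Buehler}. An additive category with kernels is idempotent complete, hence weakly idempotent complete. We use the \textbf{obscure axiom}: if $gf$ is an admissible epimorphism, then so is $g$ \cite[Proposition 7.6]{Buehler}.

\begin{itemize}
\item Differentials lower degree, and $Z_nX$ is the kernel of $d_n$ when it exists. The bounded below complexes form $Ch_+(\E)\subset Ch(\E)$. Short exact sequences of complexes are defined degree-wise.
\item $S^n(E)$ is the object $E$ in degree $n$, and $D^n(E)$ is $E\xrightarrow{1}E$ in degrees $n$ and $n-1$. The shift is $(\Sigma X)_n=X_{n-1}$. For $f\colon X\to Y$ we put $\cone(f)_n=Y_n\oplus X_{n-1}$, with $d(y,x)=(dy+fx,-dx)$. Formulas with elements stand for matrices of morphisms.
\item $X$ is \textbf{acyclic} if all $Z_nX$ exist and all sequences $Z_nX\to X_n\to Z_{n-1}X$ are short exact. A \textbf{quasi-isomorphism} is a chain map with acyclic cone.
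\item $\HOM(X,Y)$ is the usual complex of abelian groups with $\HOM(X,Y)_n=\prod_i\Hom(X_i,Y_{i+n})$. The functor $\HOM(X,-)$ commutes with cones.
\item The letter $P$ always denotes a projective object, and $H^P_n(X)=H_n\Hom(P,X)$.
\end{itemize}

For each object $E$ we choose an admissible epimorphism $\pi E\to E$ with $\pi E$ projective and $\pi0=0$. We say that $\E$ has \textbf{enough functorial projectives} if $\pi$ can be taken to be a functor and $\pi E\to E$ natural. The condition $\pi0=0$ is no restriction here. Indeed, the map $\pi E\to E$ vanishes on the natural summand $\pi0$, so we may replace $\pi E$ by the complement $\ker(\pi E\to\pi0)$.

As in \cite{Kelly}, a \textbf{model structure} consists of classes $\mathcal C,\mathcal F,\mathcal W$ such that $\mathcal W$ has the 2-out-of-6 property and $(\mathcal C\cap\mathcal W,\mathcal F)$ and $(\mathcal C,\mathcal F\cap\mathcal W)$ are weak factorisation systems. No limits or colimits are required to exist.

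\section{Exact Category Generalities}\label{gen}

This section reduces questions of exactness to questions about abelian groups. Its contents are standard; see \cite{Buehler}, \cite{Spal} and \cite[Chapter 2]{Kelly}.

\subsection{Testing Acyclicity}

\begin{lem}\label{test}
\leavevmode
\begin{enumerate}
\item A map $f$ in $\E$ is an admissible epimorphism if and only if $\Hom(P,f)$ is onto for all $P$.
\item If $X$ is acyclic, then $H^P_*(X)=0$ for all $P$. The converse holds if $Z_nX$ exists for arbitrarily negative $n$.
\item A direct summand of an acyclic complex is acyclic if it is bounded below, or if $\E$ is idempotent complete.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Necessity is projectivity. For sufficiency, lift $\pi E\to E$ through $f$, where $E$ is the target of $f$, and use the obscure axiom.

(2) The first claim holds because $\Hom(P,-)$ is exact. Conversely, if $Z_nX$ exists, then $X_{n+1}\to Z_nX$ is an admissible epimorphism by (1). Its kernel is $Z_{n+1}X$. Induction on $n$ gives all the required short exact sequences.

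(3) The summand has $H^P_*=0$, so (2) applies if it is bounded below. If $\E$ is idempotent complete, the cycles of the summand exist, as images of idempotents on the cycles of the acyclic complex, and (2) applies again.
\end{proof}

In particular, if $\E$ has kernels, a chain map is a quasi-isomorphism exactly when it induces isomorphisms on all $H^P_n$.

\subsection{$DG$-Projective Complexes}

\begin{defn}
A complex $Q$ of projectives is \textbf{$DG$-projective} if $\HOM(Q,K)$ is exact for every acyclic $K$. A \textbf{$DG$-projective resolution} of $X$ is a quasi-isomorphism $Q\to X$ from such a complex.
\end{defn}

\begin{lem}\label{dg}
The $DG$-projective complexes are closed under shifts, summands, cones, and those coproducts which exist degree-wise. Contractible complexes of projectives and bounded below complexes of projectives are $DG$-projective.
\end{lem}

\begin{proof}
The functor $\HOM(-,K)$ takes the listed operations to shifts, summands, extensions and products. All of these preserve exactness for complexes of abelian groups. It also preserves contractibility.

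Let $Q$ be a bounded below complex of projectives and $K$ acyclic. After shifting $K$, it suffices to show that each chain map $f\colon Q\to K$ is null-homotopic. Starting with $s_n=0$ for $n\ll0$, choose $s_n\colon Q_n\to K_{n+1}$ inductively with $ds_n=f_n-s_{n-1}d$. This is possible because the right-hand side is a cycle in the exact complex $\Hom(Q_n,K)$.
\end{proof}

\section{Resolutions in Exact Categories}\label{res}

We first recall the resolution of a bounded below complex, and then pass to unbounded complexes with one cone.

\subsection{Bounded Resolutions}

The following construction is classical; compare \cite[Theorem 12.7]{Buehler}.

\begin{lem}\label{bounded}
Every $X\in Ch_+(\E)$ has a quasi-isomorphism $\eps\colon RX\to X$ from a complex of projectives which vanishes in degrees $<m$ whenever $X$ does. For every $f\colon X\to X'$ in $Ch_+(\E)$ there is a chain map $Rf\colon RX\to RX'$ with $\eps\circ Rf=f\circ\eps$. If $\pi$ is a functor, so is $R$.
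\end{lem}

\begin{proof}
We build $Q=RX$ and $C=\cone(\eps)$ together, starting with $Q_n=0$ for $n\ll0$. Suppose that $Q$ and $\eps$ are defined in degrees $<n$, and that the differential on $C_n=X_n\oplus Q_{n-1}$ has a kernel $Z_n$. Put $Q_n=\pi Z_n$, and define $(\eps_n,-d_n)$ to be the composite
\[
Q_n\twoheadrightarrow Z_n\longrightarrow X_n\oplus Q_{n-1}.
\]
The cone differential on $C_{n+1}=X_{n+1}\oplus Q_n$ then lands in $Z_n$. The map $C_{n+1}\to Z_n$ is an admissible epimorphism, since its restriction to $Q_n$ is one. It therefore has a kernel $Z_{n+1}$, and the induction continues. The resulting complex $C$ is acyclic, and $d^2=0$ on $C$ says that $Q$ is a complex and $\eps$ is a chain map. The vanishing statement follows from $\pi0=0$.

Given $f$, suppose that $Rf$ is defined in degrees $<n$. Then $f_n\oplus(Rf)_{n-1}$ restricts to a map $Z_n\to Z'_n$. Let $(Rf)_n\colon\pi Z_n\to\pi Z'_n$ be a lift of it, obtained by applying $\pi$ if this is a functor and by projectivity otherwise. Then $(Rf)_n$ commutes with $\eps$ and $d$.
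\end{proof}

\subsection{Unbounded Resolutions}

In this subsection $\E$ has kernels.

\begin{defn}\label{ab4}
Let $k\ge0$. The projectives of $\E$ satisfy \textbf{$AB4$-$k$} if countable coproducts of projectives exist, and every countable family $(Q^m)$ of bounded below complexes of projectives satisfies
\[
H^P_j(Q^m)=0\ \text{ for all $m$, $P$ and $j>0$}\quad\Longrightarrow\quad H^P_j\Big(\bigoplus_mQ^m\Big)=0\ \text{ for all $P$ and $j>k$}.
\]
\end{defn}

\begin{rem}
By Lemma \ref{test}, the groups $H^P_j(X)$ vanish for all $P$ and all $j\ge n$ exactly when the truncation $\tau_{\ge n}X$ is acyclic. So this is the condition of \cite[Section 2.3]{Kelly}, with concentration understood homologically as it is in the proofs there. Only the indexing of $k$ differs, and the value of $k$ plays no role.

Up to changing $k$, it is also equivalent to Roos's form of the axiom, in which the $Q^m$ are projective resolutions of objects. Indeed, the terms of $Q^m$ in degrees $\ge2$ form a projective resolution of $Z_1Q^m$.
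\end{rem}

The axiom is used only in the following lemma.

\begin{lem}\label{sums}
Assume $AB4$-$k$. For each $n\in\Z$ let $Y^n$ be a complex which vanishes outside degrees $n$ and $n+1$. Then $\bigoplus_n\eps\colon\bigoplus_nRY^n\to\bigoplus_nY^n$ is a $DG$-projective resolution.
\end{lem}

\begin{proof}
In each degree the source is a countable coproduct of projectives and the target is a finite sum, so both exist. The source is $DG$-projective by Lemma \ref{dg}. Fix $i$ and $P$, and split both sums into three parts.
\begin{itemize}
\item For $n>i$, both parts vanish in degree $i$.
\item For $i-k-1\le n\le i$, we have a finite sum of quasi-isomorphisms.
\item For $n<i-k-1$, each $Y^n$ vanishes in degrees $>i-k-1$, and hence so does the homology of $RY^n$. By $AB4$-$k$, shifted, the sum of these $RY^n$ has $H^P_i=0$. The sum of these $Y^n$ vanishes in degree $i$.
\end{itemize}
Thus the map is an isomorphism on $H^P_i$.
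\end{proof}

\begin{thm}\label{unbounded}
If $\E$ has kernels and its projectives satisfy $AB4$-$k$, then every complex $X$ has a $DG$-projective resolution. It is functorial in $X$ if $\pi$ is a functor.
\end{thm}

\begin{proof}
Let $A^n=S^n(Z_nX)$, and let $B^n$ be the complex $X_{n+1}\xrightarrow{d}Z_nX$ in degrees $n+1$ and $n$. The identity of $Z_nX$ and the inclusion $\iota\colon Z_nX\to X_n$ give chain maps
\[
a^n\colon A^n\to B^n,\qquad b^n\colon A^n\to B^{n-1}.
\]
Together with the inclusions $B^n\to X$, they give a sequence of complexes
\begin{equation}\label{mv}
0\longrightarrow\bigoplus_nA^n\xrightarrow{\ a-b\ }\bigoplus_nB^n\longrightarrow X\longrightarrow0 .
\end{equation}
In degree $n$ it is the split exact sequence
\[
0\longrightarrow Z_nX\xrightarrow{\ z\mapsto(z,-\iota z)\ }Z_nX\oplus X_n\xrightarrow{\ (z,x)\mapsto\iota z+x\ }X_n\longrightarrow0 .
\]
So \eqref{mv} stays exact under $\Hom(P,-)$, and the induced map $\cone(a-b)\to X$ is a quasi-isomorphism.

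Let $\varphi$ be given on $RA^n$ by $Ra^n-Rb^n$. By Lemma \ref{bounded} the square
\[
\begin{CD}
\bigoplus_nRA^n @>{\varphi}>> \bigoplus_nRB^n\\
@VVV @VVV\\
\bigoplus_nA^n @>{a-b}>> \bigoplus_nB^n
\end{CD}
\]
commutes, and by Lemma \ref{sums} its vertical maps are $DG$-projective resolutions. The five lemma, applied to $H^P_*$, shows that $\cone(\varphi)\to\cone(a-b)$ is a quasi-isomorphism. By Lemma \ref{dg}, $\cone(\varphi)$ is $DG$-projective. So $\cone(\varphi)\to X$ is the required resolution. Each step is functorial if $R$ is.
\end{proof}

The sequence \eqref{mv} also gives a reduction which needs no hypothesis on coproducts. It is not used later.

\begin{cor}\label{zero}
Let $\E$ have kernels. If every complex with zero differential has a $DG$-projective resolution, then every complex has one.
\end{cor}

\begin{proof}
The complexes which have a resolution are closed under cones. To see this, let $f\colon X\to Y$ be a map and let $Q\to X$ and $Q'\to Y$ be resolutions. Since $\HOM(Q,Q')\to\HOM(Q,Y)$ is a quasi-isomorphism, $f$ is covered up to homotopy by some $g\colon Q\to Q'$. The homotopy gives a map $\cone(g)\to\cone(f)$, which is a resolution by the five lemma.

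Now $\bigoplus_nA^n$ has zero differential, and $\bigoplus_nB^n$ is the cone of the map $\bigoplus_nS^n(X_{n+1})\to\bigoplus_nA^n$ between complexes with zero differential. Hence $\cone(a-b)$ has a resolution, and so does $X$.
\end{proof}

\begin{rem}
Herbera, Pitsch, Saor\'in and Virili ask whether $DG$-injective resolutions exist in every complete abelian category with enough injectives \cite[Question (Q.1)]{HPSV}. We do not answer this. The dual of Corollary \ref{zero} reduces the question to complexes with zero differential.
\end{rem}

\section{The Projective Model Structure}\label{model}

We now pass from resolutions to the model structure. Let $\M$ be one of the following categories.
\begin{enumerate}
\item[(a)] $Ch_+(\E)$.
\item[(b)] $Ch(\E)$, where $\E$ has kernels and its projectives satisfy $AB4$-$k$ for some $k$.
\item[(c)] $Ch(\E)$, where $\E$ is idempotent complete and every complex has a $DG$-projective resolution.
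\end{enumerate}
In each case every object of $\M$ has a $DG$-projective resolution in $\M$, by Lemmas \ref{dg} and \ref{bounded} in case (a) and by Theorem \ref{unbounded} in case (b). In each case the acyclic objects of $\M$ are closed under summands, by Lemma \ref{test}(3).

\begin{defn}
Let $\mathcal W$ be the class of quasi-isomorphisms in $\M$, let $\mathcal F$ be the class of admissible epimorphisms, and let $\mathcal C$ be the class of admissible monomorphisms with $DG$-projective cokernel. If these classes form a model structure, it is called the \textbf{projective model structure}. It is \textbf{compatible} if the (trivial) cofibrations are the admissible monomorphisms with (trivially) cofibrant cokernel, and dually for the (trivial) fibrations.
\end{defn}

\subsection{Existence}

\begin{lem}\label{weq}
The class $\mathcal W$ has the 2-out-of-6 property and is closed under retracts. An admissible monomorphism lies in $\mathcal W$ if and only if its cokernel is acyclic. An admissible epimorphism lies in $\mathcal W$ if and only if its kernel is acyclic.
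\end{lem}

\begin{proof}
We claim that $X\in\M$ is acyclic if and only if $\HOM(Q,X)$ is exact for all $DG$-projective $Q\in\M$. Necessity holds by definition. For sufficiency, take a resolution $\eps\colon Q\to X$. It is null-homotopic, so $X$ is a summand of the acyclic complex $\cone(\eps)\cong X\oplus\Sigma Q$, and is therefore acyclic.

It follows that $f\in\mathcal W$ if and only if every $\HOM(Q,f)$ is a quasi-isomorphism. The functors $\HOM(Q,-)$ preserve short exact sequences, because the terms of $Q$ are projective. So all the assertions follow from the same assertions for complexes of abelian groups.
\end{proof}

\begin{lem}\label{lift}
Let $i\colon U\to V$ be an admissible monomorphism whose cokernel $Q$ has projective terms, and let $p\colon X\to Y$ be an admissible epimorphism with kernel $K$. If $\HOM(Q,K)$ is exact, then $i$ has the left lifting property with respect to $p$.
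\end{lem}

\begin{proof}
Since $V_n\cong U_n\oplus Q_n$ and $Q_n$ is projective, the chain map
\[
\HOM(V,X)\longrightarrow\HOM(U,X)\times_{\HOM(U,Y)}\HOM(V,Y)
\]
is onto, with kernel $\HOM(Q,K)$. A surjection with exact kernel is onto on $0$-cycles. The $0$-cycles of the target are the commutative squares from $i$ to $p$, and a $0$-cycle above such a square is a lift.
\end{proof}

\begin{prop}\label{exists}
The projective model structure exists on $\M$ and is compatible. It is functorial if $\pi$ and the $DG$-projective resolutions are functorial.
\end{prop}

\begin{proof}
\emph{Retracts.} The classes $\mathcal W$ and $\mathcal F$ are closed under retracts by Lemmas \ref{weq} and \ref{test}(1). A map in $\mathcal C$ is degree-wise split, and hence so is any retract of it. By weak idempotent completeness the retract is an admissible monomorphism. Its cokernel is a summand of a $DG$-projective complex, so it lies in $\mathcal C$.

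\emph{Lifting.} Let $i\in\mathcal C$ have cokernel $Q$ and let $p\in\mathcal F$ have kernel $K$. If $p\in\mathcal W$, then $K$ is acyclic. If $i\in\mathcal W$, then $Q$ is acyclic, so $\HOM(Q,Q)$ is exact and $Q$ is contractible. In both cases $\HOM(Q,K)$ is exact, and Lemma \ref{lift} applies.

\emph{Factorisation.} Let $f\colon X\to Y$ be a map in $\M$, and put $D=\bigoplus_nD^n(\pi Y_n)$. This sum is finite in each degree. It lies in $\M$, and it is acyclic and $DG$-projective. The maps $\pi Y_n\to Y_n$ define a chain map $D\to Y$. By the obscure axiom,
\[
X\longrightarrow X\oplus D\xrightarrow{\ p\ }Y
\]
factors $f$ as a map in $\mathcal C\cap\mathcal W$ followed by a map in $\mathcal F$.

Next take a resolution $\eps\colon Q\to\ker p$, and let $X'$ be the cone of the composite $Q\to\ker p\to X\oplus D$. Extending $p$ by zero on $\Sigma Q$ gives a second factorisation
\[
X\longrightarrow X'\longrightarrow Y .
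\]
The first map is degree-wise split, with cokernel $\cone(Q\to D)$, so it lies in $\mathcal C$. The second is an admissible epimorphism with kernel $\cone(\eps)$, so it lies in $\mathcal F\cap\mathcal W$. Both factorisations are functorial under the stated hypothesis.

By the retract argument, these three properties make $(\mathcal C\cap\mathcal W,\mathcal F)$ and $(\mathcal C,\mathcal F\cap\mathcal W)$ weak factorisation systems. Lemma \ref{weq} gives the 2-out-of-6 property and compatibility.
\end{proof}

\subsection{Cotorsion Pairs}

Write $\mathfrak C$ and $\mathfrak W$ for the classes of $DG$-projective and of acyclic objects of $\M$. Gillespie's construction \cite{Gil} attaches two pairs of classes to the projective cotorsion pair on $\E$. The first is $(\mathfrak C,\mathfrak W)$. The second is $(\mathfrak L,\mathfrak R)$, where $\mathfrak L$ consists of the acyclic complexes with projective cycles, and $\mathfrak R$ of the complexes $Y$ such that $\HOM(L,Y)$ is exact for all $L\in\mathfrak L$. The construction succeeds when both are complete cotorsion pairs, $\mathfrak L=\mathfrak C\cap\mathfrak W$ and $\mathfrak R\cap\mathfrak W=\mathfrak W$.

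\begin{cor}\label{cotorsion}
Gillespie's construction succeeds in $\M$ and gives the projective model structure.
\end{cor}

\begin{proof}
A complex in $\mathfrak L$ is spliced from split exact sequences of projectives. It is therefore contractible and lies in $\mathfrak C\cap\mathfrak W$, and it follows that $\mathfrak R=\M$. Conversely, a complex in $\mathfrak C\cap\mathfrak W$ is contractible, so its cycles are summands of its terms. Thus $\mathfrak L=\mathfrak C\cap\mathfrak W$.

For each of the pairs $(\mathfrak C,\mathfrak W)$ and $(\mathfrak C\cap\mathfrak W,\M)$, the group $\mathrm{Ext}^1(Q,K)$ vanishes for $Q$ in the left class and $K$ in the right class: lift $0\to Q$ through the admissible epimorphism of an extension, using Lemma \ref{lift}. Factoring $0\to X$ and $X\to0$ gives the two approximation sequences which completeness requires. If $X$ is $\mathrm{Ext}^1$-orthogonal to one class, the corresponding sequence splits. Then $X$ lies in the other class, since all these classes are closed under summands.
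\end{proof}

\subsection{Cofibrant Generation}

A set $\mathcal G$ of projectives is \textbf{generating} if every object admits an admissible epimorphism from a coproduct of members of $\mathcal G$. An object $G$ is \textbf{small} if $\Hom(G,-)$ preserves colimits of transfinite sequences of sufficiently large cofinality. In \cite{Kelly}, $\E$ is called \textbf{elementary} if it is complete and cocomplete and has a generating set of projectives $G$ such that $\Hom(G,-)$ preserves filtered colimits. Such objects are small, as are all objects of a locally presentable category.

\begin{prop}\label{cofgen}
Let $\E$ be complete and cocomplete, with a generating set $\mathcal G$ of small projectives. Put
\[
I=\{S^{n-1}(G)\to D^n(G)\},\qquad J=\{0\to D^n(G)\}\qquad(n\in\Z,\ G\in\mathcal G).
\]
The trivial fibrations and the fibrations of $\M$ are the $I$-injective and the $J$-injective maps respectively. Every map of $\M$ factors as a relative $I$-cell complex followed by a trivial fibration, and as a relative $J$-cell complex followed by a fibration. If $\E$ is locally presentable, so is $Ch(\E)$.
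\end{prop}

\begin{proof}
A map $p$ is $J$-injective if and only if each $\Hom(G,p)$ is onto. It is $I$-injective if and only if each $\Hom(G,p)$ is a surjective quasi-isomorphism, by the description of the generating cofibrations for complexes of abelian groups \cite[Propositions 2.3.4 and 2.3.5]{Hovey}. Every projective is a summand of a coproduct of members of $\mathcal G$, and products of abelian groups are exact. So these conditions pass from $G\in\mathcal G$ to all $P$, and Lemma \ref{test} gives the first claim.

The small object argument \cite[Theorem 2.1.14]{Hovey} says that, for a set of maps with small domains in a cocomplete category, every map factors as a relative cell complex followed by a map with the right lifting property. The domains of $I$ and $J$ are small, since $\Hom(S^n(G),X)$ is the group of $n$-cycles of $\Hom(G,X)$. This settles the case of $Ch(\E)$. For a map in $Ch_+(\E)$, choose $m$ such that its source and target vanish in degrees $\le m$. Apply the argument in the cocomplete category $Ch_{\ge m}(\E)$ to the generators with $n>m$. Every lifting problem against the remaining generators is zero, and so has a solution.

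Finally, a cocomplete category is locally $\lambda$-presentable if and only if it has a strong generating set of $\lambda$-presentable objects \cite[Theorem 1.20]{AR}. If the objects $E$ form such a set in $\E$, then the $D^n(E)$ form one in $Ch(\E)$.
\end{proof}

\subsection{The Main Theorem}

\begin{thm}\label{main}
Let $\E$ be a weakly idempotent complete exact category with enough projectives, and let $\M$ be as in {\rm(a)}, {\rm(b)} or {\rm(c)}.
\begin{enumerate}
\item The projective model structure exists on $\M$. It is compatible, and arises by Gillespie's construction from the projective cotorsion pair.
\item It is functorial if $\E$ has enough functorial projectives and, in case {\rm(c)}, the given resolutions are functorial.
\item It is cofibrantly generated if $\E$ is elementary. On $Ch(\E)$ it is combinatorial if $\E$ is locally presentable and has a generating set of projectives.
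\end{enumerate}
\end{thm}

\begin{proof}
Part (1) is Proposition \ref{exists} and Corollary \ref{cotorsion}. Part (2) follows from Proposition \ref{exists}, since Lemma \ref{bounded} and Theorem \ref{unbounded} give functorial resolutions in cases (a) and (b). Part (3) is Proposition \ref{cofgen}.
\end{proof}

Theorem \ref{intro} is part (1) in case (b).

\begin{rem}
Theorem \ref{main} makes explicit four points which the longer statement in \cite[Section 4.3]{Kelly} leaves implicit. None of them concerns Theorem \ref{intro}.
\begin{enumerate}
\item Idempotent completeness cannot be dropped from (c); the proof in \cite{Kelly} uses the stronger assumption that $\E$ has kernels. Take finitely generated free modules over $\Lambda=\mathbb Q\times\mathbb Q$ with the split exact structure. This category is weakly idempotent complete, and every complex is its own $DG$-projective resolution. Let $X$ have $\Lambda$ in every degree, with differentials alternately $(1,0)$ and $(0,1)$. Then $X$ is contractible, so by Lemma \ref{lift} the map $0\to X$ would be a trivial cofibration. But $X$ is not acyclic.
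\item When resolutions are assumed rather than constructed, we read the functoriality assertion as assuming functorial ones, as in \cite{CH}. Any functorial model structure provides them.
\item The combinatorial assertion needs a set of generators. The split exact structure on abelian groups falls under (b), and its model structure is not cofibrantly generated \cite[Section 5.4]{CH}.
\item The category $Ch_+(\E)$ is not cocomplete unless $\E$ is zero, so it is not locally presentable. Cofibrant generation there has the meaning given in Proposition \ref{cofgen}.
\end{enumerate}
\end{rem}

\begin{thebibliography}{99}

\bibitem{AR} J.~Ad\'amek and J.~Rosick\'y, \emph{Locally presentable and accessible categories}, London Math. Soc. Lecture Note Ser. 189, Cambridge University Press, 1994.

\bibitem{BN} M.~B\"okstedt and A.~Neeman, \emph{Homotopy limits in triangulated categories}, Compositio Math. 86 (1993), 209--234.

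\bibitem{Buehler} T.~B\"uhler, \emph{Exact categories}, Expo. Math. 28 (2010), 1--69.

\bibitem{CE} H.~Cartan and S.~Eilenberg, \emph{Homological algebra}, Princeton University Press, 1956.

\bibitem{CNPS} W.~Chach\'olski, A.~Neeman, W.~Pitsch and J.~Scherer, \emph{Relative homological algebra via truncations}, Doc. Math. 23 (2018), 895--937.

\bibitem{Chr} J.~D.~Christensen, \emph{Ideals in triangulated categories: phantoms, ghosts and skeleta}, Adv. Math. 136 (1998), 284--339.

\bibitem{CH} J.~D.~Christensen and M.~Hovey, \emph{Quillen model structures for relative homological algebra}, Math. Proc. Cambridge Philos. Soc. 133 (2002), 261--293.

\bibitem{Gil} J.~Gillespie, \emph{The flat model structure on $\mathrm{Ch}(R)$}, Trans. Amer. Math. Soc. 356 (2004), 3369--3390.

\bibitem{HPSV} D.~Herbera, W.~Pitsch, M.~Saor\'in and S.~Virili, \emph{A poisonous example to explicit resolutions of unbounded complexes}, Publ. Mat. 70 (2026), 445--492.

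\bibitem{HX} A.~Hogadi and C.~Xu, \emph{Products, homotopy limits and applications}, arXiv:0902.4016.

\bibitem{Hovey} M.~Hovey, \emph{Model categories}, Math. Surveys Monogr. 63, American Mathematical Society, 1999.

\bibitem{Hovey2} M.~Hovey, \emph{Cotorsion pairs, model category structures, and representation theory}, Math. Z. 241 (2002), 553--592.

\bibitem{GMK} G.~M.~Kelly, \emph{Chain maps inducing zero homology maps}, Proc. Cambridge Philos. Soc. 61 (1965), 847--854.

\bibitem{Kelly} J.~Kelly, \emph{Homotopy in exact categories}, arXiv:1603.06557.

\bibitem{Roos} J.-E.~Roos, \emph{Derived functors of inverse limits revisited}, J. London Math. Soc. (2) 73 (2006), 65--83.

\bibitem{Spal} N.~Spaltenstein, \emph{Resolutions of unbounded complexes}, Compositio Math. 65 (1988), 121--154.

\end{thebibliography}

\end{document}
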